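\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GC}{\ensuremath{\mathcal{GC}^2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fin}{\models_{\mathrm{fin}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\TwoExp}{\textsc{2ExpTime}}

\title{Finite Query Answering in Description Logics with Rules\\
and Functional Dependencies of Arbitrary Arity}
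\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study query entailment over finite models for knowledge bases that combine the guarded
two-variable fragment with counting, and thus expressive description logics, with frontier-one
existential rules and functional dependencies on relations of arbitrary arity. Amarilli and
Benedikt proved decidability over unrestricted models for rules that have single-atom heads and do
not conflict with the dependencies, and they left the finite case open. We settle it. For their
class, finite entailment is undecidable, even for a fixed knowledge base without any description
logic axioms. If no variable is repeated in a rule head of arity greater than two, however, the
problem is \TwoExp-complete, and coNP-complete in data complexity. The upper bounds are obtained by
replacing the dependencies with linear constraints on types, and by turning a solution of these
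constraints into a locally acyclic model in which facts are duplicated in the right proportions.
\end{abstract}

\section{Introduction}

Description logics (DLs) offer disjunction, inverse roles and counting, but only for unary and
binary relations. Database schemas have relations of any arity, and they constrain these by rules
and by functional dependencies (FDs). An ontology that describes a database needs both kinds of
constraints. For example, let $M(x,y,z)$ say that $x$ is mentored by $y$ in project $z$. The FD
$M\colon 1\to 2$ states that nobody has two mentors. The rules
\[
M(x,y,z)\to \mathit{Mentee}(x)
\qquad\text{and}\qquad
\mathit{Mentor}(y)\to\exists x,z.\,M(x,y,z)
\]
connect this relation with two concepts. They are \emph{frontier-one}, which means that body and
head share a single variable. The DL axioms
\[
\mathit{Mentee}\sqsubseteq{\geqslant}\,2\,\mathit{referee}.\mathit{Mentor}
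\qquad\text{and}\qquad
\top\sqsubseteq{\leqslant}\,2\,\mathit{referee}^-.\top
\]
then require every mentee to name two mentors as referees, and allow nobody to be named more than
twice. Since a database is finite, it is natural to ask what holds in all \emph{finite} models of
such constraints. In the example, there are at least as many mentees as mentors, and counting the
\textit{referee} edges shows that every mentor is a referee. This conclusion fails in infinite
models.

For unrestricted models, the combination is well understood. Amarilli and Benedikt~\cite{AB15}
showed that conjunctive query entailment is decidable for knowledge bases with three components: a
sentence of the guarded two-variable fragment with counting (\GC), frontier-one rules with
single-atom heads, and FDs that are \emph{non-conflicting} with these rules in the sense
of~\cite{CGP12}. They name finite query answering as a question for further study.

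Over finite models, the components have so far been treated separately. Without counting and FDs,
finite and unrestricted entailment coincide for guarded logics and frontier-one
rules~\cite{BGO14,BCS15}. On signatures of arity two, finite entailment is decidable for
\GC~\cite{PH09}, and it has been studied for Horn DLs~\cite{ILS14}, for transitive roles and
transitive closure~\cite{GIM18,GGGIM20}, and recently for partially finite models~\cite{GMPRS26}.
For FDs of higher arity, the closest result is again due to Amarilli and Benedikt~\cite{AB20}.
Building on~\cite{CKV90}, they prove that finite entailment is decidable for FDs together with
\emph{unary inclusion dependencies}, i.e., inclusions between single columns. Their proof
constructs finite models that are universal for queries of bounded size. Such models need not exist
in the presence of disjunction, and the result covers neither DL axioms nor rules with joins in the
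body. On the negative side, Rosati~\cite{Ros11} showed that finite entailment is undecidable for
non-conflicting keys and inclusion dependencies if the latter may involve several columns. To the
best of our knowledge, the finite case of~\cite{AB15} has remained open.

Our approach comes from the work of Baader, Bednarczyk and Rudolph~\cite{BBR20} on DLs with local
and global cardinality constraints. They describe a finite model by the numbers of elements of each
type, and exploit that solutions of the resulting linear constraints can be added and scaled. To
decide query entailment, they make a model locally acyclic and then duplicate elements until the
global constraints hold again. To obtain undecidability, they play local counts against global
ones. Their setting has arity two, and their positive results exclude inverse roles. We apply these
ideas to the global cardinality constraints that are implicit in FDs.

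We obtain two results. First, finite entailment is \emph{undecidable} for the class
of~\cite{AB15}. This holds for a fixed knowledge base that has no \GC{} part and whose FDs all have
a single position on the left (Theorem~\ref{thm:undec}). The proof needs rule heads in which one
variable occurs twice. Second, such repetitions are the only obstacle. If they are forbidden in
heads of arity greater than two, then finite entailment of unions of conjunctive queries is
\TwoExp-complete, and coNP-complete in data complexity (Theorem~\ref{thm:main}). Here the \GC{}
sentence, the FDs and the rule bodies are arbitrary, and so the decidability results of~\cite{PH09}
and~\cite{AB20} are both special cases.

The main new step is a form of duplication that respects FDs. An element that occurs in $d$ facts
at some position gives a share of $1/d$ to each of them. Every fact thus receives a vector of
shares. We show that the fact can be blown up into a table that satisfies the FDs and whose column
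sizes are proportional to this vector. A query cannot tell such a table from the single fact, and
the shares add up to the original cardinalities. Familiarity with the basic notions of DLs and of
first-order logic is assumed throughout.

\section{Knowledge bases with rules and functional dependencies}\label{sec:kb}

We call a relation name, and any atom or fact using it, \emph{narrow} if its arity is one or two,
and \emph{wide} if its arity is greater. We write $[n]$ for $\{1,\dots,n\}$, and $f_i$ for the entry
of a fact $f$ at position $i$.

The formulae of \GC{} use the variables $x,y$, narrow relation names and equality, but no
constants. They are built from atoms by Boolean operations, by applying $\exists$ or $\forall$ to a
formula with at most one free variable, and by guarded counting $\exists^{\geq m}y\,(\gamma\wedge
\varphi)$, where $\gamma$ is of the form $r(x,y)$ or $r(y,x)$. The roles of $x$ and $y$ may be
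swapped, and numbers are coded in binary. In particular, \GC{} can express $\mathcal{ALCHIQ}$
TBoxes.

\begin{definition}[Knowledge bases]
An \emph{FD} $R\colon X\to j$ consists of a relation name $R$ of arity $n$, a non-empty set
$X\subseteq[n]$, and $j\in[n]$. It holds if any two $R$-facts that agree on $X$ also agree on $j$.
A \emph{rule} is a constant-free sentence
\[
\forall x,\bar y\;\bigl(\beta(x,\bar y)\to\exists\bar z\,\alpha(x,\bar z)\bigr),
\]
where the \emph{body} $\beta$ is a conjunction of relational atoms, the \emph{head} $\alpha$ is one
relational atom, and $x$ occurs in both. A \emph{knowledge base} $\K=(\A,\T,\Sigma,\Phi)$ consists
of a finite non-empty set $\A$ of facts (the \emph{ABox}), a \GC{} sentence $\T$, a finite set
$\Sigma$ of rules, and a finite set $\Phi$ of FDs. The elements occurring in $\A$ are the
\emph{individuals}. A \emph{model} of $\K$ is a structure that contains $\A$ and satisfies $\T$,
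$\Sigma$ and $\Phi$.
\end{definition}

Note that distinct individuals are distinct elements of a model. A \emph{conjunctive query} (CQ) is
a finite non-empty set of constant-free relational atoms, and a \emph{match} is a mapping of its
variables that sends all atoms to facts. A \emph{union of CQs} (UCQ) is a finite set $Q$ of CQs. We
write $\K\fin Q$ if in every finite model of $\K$ some member of $Q$ has a match. \emph{Data
complexity} refers to the problem where only $\A$ varies.

\begin{definition}[Non-conflicting and plain]
Consider a rule whose head $\alpha$ has relation name $R$, and let $S$ be the set of positions of
$x$ in $\alpha$. The rule is \emph{non-conflicting} if no proper subset of $S$ is the left-hand
side of an FD on $R$, and if, in case $S$ itself is such a left-hand side, no variable of $\bar z$
occurs twice in $\alpha$. It is \emph{plain} if $\alpha$ is narrow or contains no variable twice. A
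knowledge base is non-conflicting (plain) if all its rules are.
\end{definition}

A plain rule with a wide head is always non-conflicting. Unary inclusion dependencies are plain
rules, and so are the rules in the introduction. Disjunctions of plain heads can be expressed using
fresh unary names and $\T$.

We need two facts about \GC. The first one is due to Kourtis and Pratt-Hartmann.

\begin{theorem}[\cite{KP17,PH09}]\label{thm:gc2}
Given a \GC{} sentence $\Psi$ and a finite set $D$ of ground literals, one can decide in \ExpTime{}
whether $\Psi$ and $D$ have a finite model. For fixed $\Psi$, the problem is in
NP.\footnote{We interpret distinct constants by distinct elements. If this is not assumed, it can be
enforced by literals for a fresh irreflexive relation.}
\end{theorem}

Two distinct elements are \emph{neighbours} if they occur together in a binary fact. A surjection
$\rho$ between structures is a \emph{covering} if it maps the neighbours of each element $d$
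bijectively to the neighbours of $\rho(d)$, and if it preserves and reflects all narrow facts on a
single element or on a pair of neighbours. For instance, a disjoint union of copies of a structure
covers this structure. A guarded quantifier ranges only over the current element and its
neighbours, and so induction on formulae yields the second fact.

\begin{observation}\label{obs:cover}
If there is a covering from $\J$ to $\M$, then $\J$ and $\M$ satisfy the same \GC{} sentences.
\end{observation}

\section{Undecidability for non-conflicting rules}\label{sec:undec}

Rules can demand that an element occur in at least one fact of each of several kinds. In a finite
model, a comparison of global cardinalities can turn ``at least one'' into ``exactly one''. We use
this effect to express equations between bijections, and we reduce from the following problem.

\begin{theorem}[Slobodskoi \cite{Slo81}, see also \cite{BW15}]\label{thm:slo}
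There is a finitely presented group $\Gamma$ for which it is undecidable whether a given word is
sent to the identity by every homomorphism from $\Gamma$ to a finite group.
\end{theorem}

We add generators for the identity, for inverses, and for the prefixes of relators. We can then
assume that $\Gamma$ has a finite set $S\ni 1$ of generators and defining relations $rs=t$ for the
triples $(r,s,t)$ in a set $\Delta\subseteq S^3$, that $\Delta$ contains $(1,s,s)$ and $(s,1,s)$ for
all $s\in S$, and that input words are non-empty words over $S$. Every generator will be
represented three times. This device is familiar from Dowling geometries, and it was combined with
Theorem~\ref{thm:slo} in~\cite{KY22}.

The knowledge base $\K_\Gamma$ has a single wide relation $R$. Its positions are a \emph{key}
$\kappa$, the \emph{edges} $(s,01)$, $(s,12)$, $(s,02)$ for $s\in S$, the \emph{faces}
$\delta\in\Delta$, and four \emph{tags} $z,z_0,z_1,z_2$. The FDs on $R$ are $\kappa\to e$ for all
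edges $e$, and
\[
(r,01)\to\delta,\qquad (s,12)\to\delta,\qquad (t,02)\to\delta
\qquad\text{for all }\delta=(r,s,t)\in\Delta .
\]
Thus every edge determines at least one face, and faces determine nothing. A fact \emph{has colour}
$i\in\{0,1,2\}$ if its entries at $z$ and $z_i$ are equal. By $R[p{:}x,\,p'{:}y,\dots]$ we denote
the atom that has $x$ at position $p$, $y$ at position $p'$, and so on, and fresh variables at all
other positions. Variables that occur only in a head are existentially quantified. For all faces
$\delta$, edges $e=(s,jl)$ and colours $i$, we take the rules
\begin{align}
R[\delta{:}x]&\to R[\delta{:}x,\,z{:}y,\,z_i{:}y],\label{r1}\\
R[\kappa{:}x,\,z{:}y,\,z_i{:}y]&\to C_i(x),\label{r2}\\
R[e{:}x,\,z{:}y,\,z_i{:}y]&\to B_e(x)\qquad\text{if }i\in\{j,l\},\label{r3}\\
D_\delta(x)&\to R[\delta{:}x],\label{r4}
\end{align}
and the comparisons
\begin{equation}\label{r5}
|C_i|\leq|D_\delta| \qquad\text{and}\qquad |B_e|\leq|C_0| .
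\end{equation}
Here $|P|\leq|P'|$ stands for the rules $P(x)\to\exists y\,c(x,y)$ and $c(x,y)\to P'(y)$ together
with the FD $c\colon 2\to 1$, where $c$ is fresh for each comparison. The sentence $\T$ is trivial,
and the ABox is $\{D_{(1,1,1)}(a)\}$. Only the heads of~\eqref{r1} repeat a variable. Since no face
is the left-hand side of an FD, $\K_\Gamma$ is non-conflicting.

For a word $w=s_1\cdots s_\ell$, the CQ $q_w$ consists of the following atoms for $m\in[\ell]$,
where $x_{\ell+1}$ is $x_1$:
\[
\begin{array}{lll}
C_0(x_m), & R[\kappa{:}x_m,\,(s_m,02){:}u_m], & R[\kappa{:}y_m,\,(s_m,02){:}u_m],\\[2pt]
C_2(y_m), & R[\kappa{:}y_m,\,(1,02){:}v_m], & R[\kappa{:}x_{m+1},\,(1,02){:}v_m].
\end{array}
\]

\begin{proposition}\label{prop:group}
We have $\K_\Gamma\fin q_w$ iff every homomorphism from $\Gamma$ to a finite group sends $w$ to the
identity.
\end{proposition}

\begin{proof}
For the ``if'' direction, consider a finite model of $\K_\Gamma$. Let $\Omega_i$ be the set of keys
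of facts of colour $i$, and let $V_\delta$ be the set of entries at the face $\delta$. By the FDs,
every edge or face $p$ defines a function $k\mapsto p(k)$ on keys. By~\eqref{r1}, the function
$\delta\colon\Omega_i\to V_\delta$ is onto. By~\eqref{r2}, \eqref{r5} and~\eqref{r4}, we have
\[
|\Omega_i|\leq|C_i|\leq|D_\delta|\leq|V_\delta| .
\]
Hence $\delta$ is a bijection from $\Omega_i$ to $V_\delta$, and all these sets have the same
cardinality $N$. The ABox and~\eqref{r4} ensure that $N\geq 1$.

Let $e=(s,jl)$ be an edge. Since $e$ determines a face, it is injective on $\Omega_j$ and on
$\Omega_l$. By~\eqref{r3}, both images are contained in $B_e$, and $|B_e|\leq N$. The two images
therefore coincide, and there is a bijection from $\Omega_j$ to $\Omega_l$ that preserves the value
of $e$. We call it $f_s$, $g_s$ or $h_s$, for $jl=01$, $12$ or $02$, respectively. Functions are
composed from left to right.

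If $\delta=(r,s,t)$ is a face, then $f_r$, $g_s$ and $h_t$ preserve the value of $\delta$. As
$\delta$ is injective on $\Omega_2$, we obtain $f_rg_s=h_t$. In particular, $f_r=h_rg_1^{-1}$,
$g_s=f_1^{-1}h_s$ and $f_1g_1=h_1$, and thus $h_t=h_rh_1^{-1}h_s$. The permutations
$\pi_s:=h_sh_1^{-1}$ of $\Omega_0$ consequently satisfy $\pi_r\pi_s=\pi_t$ for all
$(r,s,t)\in\Delta$. They define a homomorphism from $\Gamma$ to a finite group, and so
$\pi_{s_1}\cdots\pi_{s_\ell}$ is the identity. We get a match of $q_w$ by sending $x_1$ to any
element of $\Omega_0$, $y_m$ to the image of $x_m$ under $h_{s_m}$, and $x_{m+1}$ to the image of
$y_m$ under $h_1^{-1}$.

For the ``only if'' direction, assume that a homomorphism to a finite group $G$ does not send $w$
to the identity. We denote the image of a generator $s$ by $s$ as well. The countermodel has as its
domain the disjoint union of $G$, $\{0,1,2\}$ and $\{0,1,2\}\times G$, and $a$ is the identity of
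$G$. It has one $R$-fact for every pair $(i,g)$, with the following entries:
\begin{itemize}
\item the key is $(i,g)$, the tag $z$ is $i$, and the tag $z_j$ is $j$;
\item the edge $(s,jl)$ is $gs$ if $i=j$, it is $g$ if $i=l$, and it is $(i,g)$ otherwise;
\item the face $(r,s,t)$ is $grs$, $gs$ or $g$, for $i=0$, $1$ or $2$, respectively.
\end{itemize}
We set $C_i=\{i\}\times G$ and $B_e=D_\delta=G$, and interpret the comparison relations by
bijections. All rules hold, because the fact $(i,g)$ has only the colour $i$ and every element of
$G$ occurs at every face with every colour. Two distinct facts that agree on an edge $(s,jl)$ are of
the form $(j,g)$ and $(l,gs)$. They agree on all faces determined by this edge, where for $jl=02$
we use that the defining relations hold in $G$. Finally, a match of $q_w$ that sends $x_m$ to
$(0,g)$ must send $y_m$ to $(2,gs_m)$ and $x_{m+1}$ to $(0,gs_m)$. This would imply that $w$ is the
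identity in $G$, and so there is no match.
\end{proof}

Together with Theorem~\ref{thm:slo}, this answers the question of~\cite{AB15} in the negative.

\begin{theorem}\label{thm:undec}
There is a non-conflicting knowledge base $\K$ for which it is undecidable whether $\K\fin q$ holds
for a given CQ $q$. Its \GC{} sentence is trivial, and all its FDs have a single position on the
left.
\end{theorem}

The repeated variable serves only to request a fact of a given colour. One may instead drop the
tags and~\eqref{r2}, let a fact have colour $i$ if its key is in $C_i$, and use
$R[\delta{:}x,\,\kappa{:}y]\wedge C_i(y)$ as the head of~\eqref{r1} and
$R[e{:}x,\,\kappa{:}y]\wedge C_i(y)$ as the body of~\eqref{r3}. The proof is unchanged. Thus the
problem is also undecidable if the head of a plain rule may have one additional unary atom.

\section{Column sizes under functional dependencies}\label{sec:tables}

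In preparation for the positive result, we investigate which proportions between column sizes are
compatible with a set of FDs. Throughout this section, we fix the FDs on one relation of arity $n$.
A \emph{table} is a finite set of $n$-tuples, called rows, that satisfies these FDs and whose
columns use pairwise disjoint sets of values. Its \emph{size vector} lists the number of values in
each column. Since FDs have non-empty left-hand sides, the disjoint union of tables is a table.
Size vectors are therefore closed under addition.

\begin{definition}
Let $\preceq$ be a preorder on $[n]$, where $i\preceq j$ is read as ``$i$ determines $j$''. Its
\emph{classes} are the classes of the equivalence relation ${\preceq}\cap{\succeq}$, and we put
${\uparrow}i=\{j\mid i\preceq j\}$. The preorder is \emph{admissible} if every set ${\uparrow}i$ is
closed under the FDs, i.e., if $X\subseteq{\uparrow}i$ implies $j\in{\uparrow}i$ for every FD
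$X\to j$. A vector $w\in\mathbb{Q}^n$ is \emph{strict} for $\preceq$ if it is positive, constant on
classes, and satisfies $w(i)>w(j)$ whenever $i\preceq j$ and $j\not\preceq i$.
\end{definition}

Let $L$ be the space of rational vectors that are constant on classes. Strictness is defined by
finitely many strict homogeneous inequalities on $L$. Hence, if $w$ is strict and $u\in L$, then
$Nw-u$ is strict for all sufficiently large $N$.

A set $Y\subseteq[n]$ is a \emph{down-set} if $i\preceq j$ and $j\in Y$ imply $i\in Y$. We write
$\one_Y$ for its indicator vector. The \emph{basic} down-sets are $Y_0=[n]$ and
$Y_j=[n]\setminus{\uparrow}j$ for $j\in[n]$. A sum of indicator vectors of down-sets is \emph{full}
if every basic down-set occurs in it.

\begin{lemma}\label{lem:full}
Every full sum is strict. Conversely, if $w$ is strict, then $Kw$ is a full sum for some positive
integer $K$.
\end{lemma}

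\begin{proof}
The indicator vector of a down-set does not increase along $\preceq$. The set $Y_0$ makes a full
sum positive. If $i\preceq j$ and $j\not\preceq i$, then $Y_j$ contains $i$ but not $j$. This shows
the first claim. For the second, choose $K$ such that $v=Kw-\sum_{j=0}^n\one_{Y_j}$ is a strict
integer vector. Then $v$ is the sum of the indicator vectors of the down-sets
$\{i\mid v(i)\geq l\}$ for $1\leq l\leq\max v$.
\end{proof}

The vector $\one_Y$ itself is in general not proportional to a size vector, because a non-empty
table has no empty column. It can, however, be approximated.

\begin{example}
Consider the FD $\{1,2\}\to 3$, the identity preorder, and $Y=\{3\}$. The rows $(b,a,(a,b))$ for
$a,b\in[D]$ form a table once the values in different columns are made distinct. Its size vector is
$D^2\cdot(1/D,1/D,1)$, and $(1/D,1/D,1)$ tends to $\one_Y$.
\end{example}

The general form of this example is a product construction in the style of Armstrong
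relations~\cite{Fag82}. Tables with many more rows than values also play a role in~\cite{AB20},
under the name of dense interpretations. What we need in addition is to hit a prescribed
proportion exactly.

\begin{lemma}\label{lem:table}
Let $w$ be strict for an admissible preorder. Then there is a positive integer $m$ such that $mw$
is the size vector of a table.
\end{lemma}

\begin{proof}
For a down-set $Y$ with complement $X$ and an integer $D\geq 2$, we define a table with one row for
every function $g\colon X\to[D]$. The entry of this row in column $j$ is the restriction of $g$ to
$\{i\in X\mid i\not\preceq j\}$, tagged with $j$. If two functions differ exactly on the non-empty
set $Z\subseteq X$, then their rows agree exactly on $\bigcap_{i\in Z}{\uparrow}i$. This set is
closed under the FDs by admissibility, and so the FDs hold. The size vector is
$D^{|X|}\,v_{Y,D}$, where
\[
v_{Y,D}(j)=D^{-c_j}\qquad\text{for}\qquad c_j=|\{i\in X\mid i\preceq j\}| .
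\]
The number $c_j$ depends only on the class of $j$, and $c_j=0$ iff $j\in Y$. Thus $v_{Y,D}$ belongs
to $L$ and tends to $\one_Y$ for $D\to\infty$.

By Lemma~\ref{lem:full}, we can write $w=\sum_Y\lambda_Y\one_Y$, where $Y$ ranges over the
down-sets and the $\lambda_Y$ are non-negative rationals that are positive for basic $Y$. The
indicator vectors of the basic down-sets span $L$. Indeed, their span contains
$\one_{{\uparrow}j}=\one_{Y_0}-\one_{Y_j}$ for all $j$, and hence, by induction from the maximal
classes downwards, the indicator vector of every class. Choose a set $\mathcal{B}$ of basic
down-sets whose indicator vectors form a basis of $L$. For large $D$, the vectors $v_{Y,D}$ with
$Y\in\mathcal{B}$ form a basis as well, and so there are unique rationals $\mu_{Y,D}$ with
\[
w=\sum_{Y\in\mathcal{B}}\mu_{Y,D}\,v_{Y,D}+\sum_{Y\notin\mathcal{B}}\lambda_Y\,v_{Y,D}.
\]
By Cramer's rule, $\mu_{Y,D}$ tends to $\lambda_Y>0$. For some $D$, the vector $w$ is therefore a
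non-negative rational combination of size vectors. Clearing denominators and taking a disjoint
union of tables completes the proof.
\end{proof}

\section{Decidable querying for plain rules}\label{sec:dec}

We now turn to plain knowledge bases. The proof has three parts. In Section~\ref{sec:labels}, we
eliminate the rules and replace the query by local conditions on labels. In
Section~\ref{sec:cert}, we show that a finite countermodel exists iff there is a certificate in
which the wide relations are described only by weighted types. In Section~\ref{sec:algo}, we
express the existence of a certificate in \GC.

\subsection{Normalization and labels}\label{sec:labels}

Let a plain knowledge base and a UCQ be given. We move the FDs on narrow relations into $\T$. For
every wide $R$ and every position $i$ of $R$, we introduce a fresh unary name $P_{R,i}$ for the
$i$th column of $R$. Consider a rule with body $\beta(x,\bar y)$ and head $\alpha$. If $\alpha$ is
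narrow, let $\alpha'(x)$ be the \GC{} formula $\exists\bar z\,\alpha$. If $\alpha$ is an $R$-atom
for a wide $R$ with $x$ at position $i$, let $\alpha'(x)$ be $P_{R,i}(x)$. Since the rule is plain,
this says precisely that the head is satisfied at $x$. We take a fresh unary name $H$, conjoin
$\forall x\,(H(x)\vee\alpha'(x))$ to $\T$, and add the CQ $\beta\wedge H(x)$ to the query. A
structure satisfies the rule iff $H$ can be interpreted such that the new conjunct holds and the
new CQ has no match.

A CQ has no match iff one of its connected components has none. We go through all ways of choosing
one component from every CQ. There are at most exponentially many, and they do not depend on $\A$.
It thus suffices to solve the following problem, for a set $Q$ of \emph{connected} CQs and a set
$\Phi$ of FDs on wide relations.

\begin{definition}
A \emph{solution} of $(\A,\T,\Phi,Q)$ is a finite structure $\I$ such that
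\begin{enumerate}
\item[(S1)] $\I$ contains $\A$ and satisfies $\T$;
\item[(S2)] $P_{R,i}^\I$ is the set of entries at position $i$ of $R$-facts, for all wide $R$ and
all $i$;
\item[(S3)] $\I$ satisfies $\Phi$;
\item[(S4)] no member of $Q$ has a match in $\I$.
\end{enumerate}
\end{definition}

We fix such a problem, and a number $k\geq 2$ that bounds the number of atoms in each member of
$Q$. The next definition is a variant of the usual rolling-up of queries~\cite{Lutz08,PH09}.

\begin{definition}[Labels]
A \emph{pattern} is a pair $(p,V)$, where $p$ is a non-empty subset of a member of $Q$, and $V$ is a
set of variables of $p$ that meets every connected component of $p$. It \emph{holds at} an element
$e$ of a structure if $p$ has a match that sends all of $V$ to $e$. A \emph{label} is a set of
patterns. It is \emph{safe} if it contains no pattern $(q,V)$ with $q\in Q$.

Let $B$ be a structure, and let $\lambda$ assign labels to its elements. The \emph{expansion}
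$B^\lambda$ is obtained from $B$ by adding, for every element $e$ and every $(p,V)\in\lambda(e)$, a
fresh copy of $p$ in which the variables of $V$ are identified with $e$. We call $B$ \emph{closed}
if, for every element $e$ of $B$, all patterns that hold at $e$ in $B^\lambda$ belong to
$\lambda(e)$.
\end{definition}

\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item A structure is closed if each element is labelled by the set of all patterns that hold at it.
\item If $B$ has a label-preserving homomorphism to a closed structure, then $B$ is closed.
\item If $B$ and $C$ are closed and share exactly one element $c$, which has the same label in
both, then $B\cup C$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the identity extends to a homomorphism from the expansion to the structure itself. In (2),
the given homomorphism extends to one between the expansions. Both claims follow because
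homomorphisms preserve matches.

For (3), note that $(B\cup C)^\lambda$ embeds into the union of $B^\lambda$ and $C^\lambda$, which
we take to share only $c$. Let $h$ be a match in this union witnessing that $(p,V)$ holds at $e$.
By symmetry, assume that $e$ belongs to $C$. Let $p'$ consist of the atoms that $h$ sends to facts
of $B^\lambda$, and let $V'$ consist of the variables of $p'$ that $h$ sends to $c$. If $p'$ is
empty, then $h$ is a match in $C^\lambda$. Otherwise, observe that every variable of $p'$ that also
occurs in $p\setminus p'$ or in $V$ belongs to $V'$. A component of $p'$ that avoids $V'$ would thus
be a component of $p$ that avoids $V$. Hence $(p',V')$ is a pattern. It holds at $c$ in
$B^\lambda$, and so it belongs to $\lambda(c)$. We can therefore redirect $h$ on $p'$ to the copy of
$p'$ that is attached to $c$ in $C^\lambda$. In both cases $(p,V)$ holds at $e$ in $C^\lambda$, and
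thus belongs to $\lambda(e)$.
\end{proof}

Suppose that a labelled structure is the union of a family of structures, called \emph{blocks}. The
\emph{incidence graph} is the bipartite graph that connects every block with its elements.

\begin{lemma}\label{lem:girth}
If all blocks are closed, all labels are safe, and the incidence graph has no cycle of length at
most $2k$, then no member of $Q$ has a match.
\end{lemma}

\begin{proof}
Assume that $h$ is a match of $q\in Q$, and choose for every atom a block containing its image. The
incidence graph of these at most $k$ blocks is connected because $q$ is, and it is acyclic by
assumption. The chosen blocks can thus be listed such that each one after the first shares exactly
one element with the union of its predecessors. By Lemma~\ref{lem:closed}(3), their union is
closed. For any variable $x$ of $q$, the label of $h(x)$ then contains $(q,\{x\})$, and so it is not
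safe.
\end{proof}

\subsection{The construction of locally acyclic models}\label{sec:cert}

A \emph{row type} is a tuple $\tau=(R,\preceq,t_1,\dots,t_n)$, where $R$ is a wide relation name of
arity $n$, $\preceq$ is a preorder that is admissible for the FDs on $R$, and $t_1,\dots,t_n$ are
labels. We require that the structure consisting of the single fact $R(1,\dots,n)$, with $i$
labelled by $t_i$, is closed. For a set $\Theta$ of row types, $\Theta(R,i,t)$ denotes the set of
its members that have relation name $R$ and $i$th label $t$.

\begin{definition}[Certificates]\label{def:cert}
A \emph{certificate} consists of a finite structure $\M$ for the narrow names, a labelling
$\lambda$ of $\M$ by safe labels, a set $\Theta$ of row types, a vector $w_\tau$ for each
$\tau\in\Theta$ that is strict for the preorder of $\tau$, and a row type $\tau_f\in\Theta$ for each
wide fact $f\in\A$. The following conditions must hold.
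\begin{enumerate}
\item[(C1)] $\M$ satisfies $\T$ and contains all individuals and all narrow facts of $\A$. The wide
facts of $\A$ satisfy $\Phi$, and $f_i\in P_{R,i}^\M$ for every wide $R$-fact $f\in\A$ and all $i$.
\item[(C2)] The substructures of $\M$ induced by a single element or by a pair of neighbours are
closed. So is the \emph{named block}, which consists of the substructure induced by the individuals
together with the wide facts of $\A$.
\item[(C3)] For all wide $R$, positions $i$ and labels $t$,
\[
|\{e\in P_{R,i}^\M\mid\lambda(e)=t\}|=\sum_{\tau\in\Theta(R,i,t)}w_\tau(i).
\]
\item[(C4)] For every wide fact $f=R(a_1,\dots,a_n)$ in $\A$, the type $\tau_f$ has the form
$(R,\preceq_f,\lambda(a_1),\dots,\lambda(a_n))$. If two $R$-facts $f,f'\in\A$ agree at position $i$,
then $i$ has the same class under $\preceq_f$ and $\preceq_{f'}$, and $f$ and $f'$ agree on this
class.
\end{enumerate}
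\end{definition}

Outside the ABox, a certificate does not say which elements occur together in wide facts. It
retains only the global cardinality constraints (C3). In the example from the introduction, every
admissible preorder has $1\preceq 2$. Hence $w_\tau(1)\geq w_\tau(2)$ for all $\tau$, and summing
(C3) over all labels recovers the inequality between mentees and mentors.

\begin{lemma}[Completeness]\label{lem:complete}
If there is a solution, then there is a certificate.
\end{lemma}

\begin{proof}
Let $\I$ be a solution, let $\M$ be its narrow part, and label each element by the patterns that
hold at it in $\I$. These labels are safe by (S4). Condition (C1) is immediate, and (C2) follows
from parts (1) and (2) of Lemma~\ref{lem:closed}.

For a wide $R$-fact $f$ of $\I$ and a position $i$, let $F(f,i)$ be the set of $R$-facts of $\I$
that agree with $f$ at $i$. We define
\[
i\preceq_f j\ \text{ iff }\ F(f,i)\subseteq F(f,j),
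\qquad\text{and}\qquad
w_f(i)=\frac{1}{|F(f,i)|}.
\]
Clearly, $w_f$ is strict for $\preceq_f$. To see that $\preceq_f$ is admissible, let $X\to j$ be an
FD on $R$ with $X\subseteq{\uparrow}i$. Every fact in $F(f,i)$ agrees with $f$ on $X$, and hence at
$j$, which means that $i\preceq_f j$. Using Lemma~\ref{lem:closed} again, we see that
$\tau_f=(R,\preceq_f,\lambda(f_1),\dots,\lambda(f_n))$ is a row type.

Let $\Theta$ be the set of all these types, and let $w_\tau$ be the sum of the vectors $w_f$ with
$\tau_f=\tau$. A non-empty sum of strict vectors is strict. For each $e\in P_{R,i}^\I$, the numbers
$w_f(i)$ of the $R$-facts $f$ with $f_i=e$ add up to $1$. Summing over all $e$ with label $t$ gives
(C3).

For (C4), assume that $f_i=f'_i$, so that $F(f,i)=F(f',i)$. If $j$ is in the class of $i$ under
$\preceq_f$, then $f'\in F(f,i)=F(f,j)$. Thus $f'_j=f_j$ and $F(f',j)=F(f,j)=F(f',i)$, and so $j$ is
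in the class of $i$ under $\preceq_{f'}$. The converse inclusion is symmetric.
\end{proof}

For the other direction, we take many copies of $\M$, turn every row type into a table, and connect
these pieces without creating short cycles. The last step uses a product with a finite group, as
in~\cite{Otto04}.

\begin{lemma}[Soundness]\label{lem:sound}
If there is a certificate, then there is a solution.
\end{lemma}

\begin{proof}
Fix a certificate, with the notation of Definition~\ref{def:cert}.

\medskip\noindent\emph{Step 1: the tables.}
Some column entries will be supplied by the ABox, and we first subtract them. For a wide $R$-fact
$f\in\A$ and a class $C$ of $\preceq_f$, consider the set $\{(R,j,f_j)\mid j\in C\}$. By (C4), any
two such sets are equal or disjoint. Choose one pair $(f,C)$ for each of these sets. For
$\tau\in\Theta$, let $u_\tau$ be the sum of the vectors $\one_C$ over all chosen pairs $(f,C)$ with
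$\tau_f=\tau$. Then $u_\tau$ is constant on the classes of $\tau$. Moreover,
\begin{equation}\label{eq:u}
\sum_{\tau\in\Theta(R,i,t)}u_\tau(i)
\end{equation}
is the number of individuals with label $t$ that occur at position $i$ of an $R$-fact in $\A$.

Choose a positive integer $N$ such that all vectors $Nw_\tau-u_\tau$ are strict. By
Lemma~\ref{lem:table} and closure under addition, there is a single positive integer $m$ such that,
for every $\tau\in\Theta$, some table $G_\tau$ has the size vector $m(Nw_\tau-u_\tau)$. If
$\tau=(R,\preceq,t_1,\dots,t_n)$, we regard the rows of $G_\tau$ as $R$-facts and give the label
$t_i$ to all values in column $i$. Mapping column $i$ to $i$ is a label-preserving homomorphism to
the single fact $R(1,\dots,n)$. By Lemma~\ref{lem:closed}(2), $G_\tau$ is closed.

\medskip\noindent\emph{Step 2: the blocks.}
Let $\M'$ be the disjoint union of $mN$ labelled copies of $\M$, and mark $m$ of these copies. We
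use the following blocks, all of which are closed:
\begin{enumerate}
\item[(a)] the substructure of $\M'$ induced by each single element;
\item[(b)] the named block of each marked copy;
\item[(c)] the substructure of $\M'$ induced by each pair of neighbours that does not lie in a
block of kind (b);
\item[(d)] the tables $G_\tau$.
\end{enumerate}
We attach every element $v$ of a block $B$ to an element $\mathit{at}(B,v)$ of $\M'$ with the same
label. For the kinds (a)--(c), this is $v$ itself. For the tables, fix $R$, $i$ and $t$, and
consider the following two sets:
\begin{itemize}
\item the values in column $i$ of the tables $G_\tau$ with $\tau\in\Theta(R,i,t)$;
\item the elements of $P_{R,i}^{\M'}$ with label $t$ that do not occur at position $i$ of an
$R$-fact in a block of kind (b).
\end{itemize}
The first set has $\sum_{\tau\in\Theta(R,i,t)}m(Nw_\tau(i)-u_\tau(i))$ members. By (C3),
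\eqref{eq:u} and (C1), so has the second. We attach the former to the latter by an arbitrary
bijection.

\medskip\noindent\emph{Step 3: removing short cycles.}
Take the free group with one generator $x_{B,v}$ for every block $B$ and element $v$ of $B$. Free
groups are residually finite, and so this group has a finite quotient $G$ in which no non-empty
reduced word of length at most $2k$ is the identity. The structure $\J$ has as its domain the
pairs $(e,g)$ with $e$ in $\M'$ and $g\in G$. Such a pair inherits the label of $e$. For every block
$B$ and every $g\in G$, the structure $\J$ contains a copy of $B$, in which $v$ is replaced by
\[
(\mathit{at}(B,v),\ g\,x_{B,v}).
\]
It has no further facts. Distinct generators are distinct in $G$, and thus every copy is isomorphic
to its block. The definition also yields the following property.
\begin{enumerate}
\item[$(*)$] If $\mathit{at}(B,v)=e$, then for each element $(e,g')$ of $\J$ there is exactly one
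copy of $B$ in which $v$ is replaced by $(e,g')$.
\end{enumerate}
Consider a cycle in the incidence graph of the copies. Read $x_{B,v}$ whenever the cycle passes
from a copy of $B$ to its element $v$, and $x_{B,v}^{-1}$ whenever it passes in the opposite
direction. The resulting word is the identity in $G$. It is reduced, since by $(*)$ a cancellation
would mean that the cycle returns along the edge it has just used. Every cycle is therefore longer
than $2k$. In particular, two distinct copies share at most one element.

\medskip\noindent\emph{Step 4: $\J$ is a solution.}
We identify the individuals with the elements of one copy of a block of kind (b). Then $\J$
contains $\A$. We claim that the projection $(e,g)\mapsto e$ is a covering from $\J$ to $\M'$. The
narrow part of each block of kind (a)--(c) is an induced substructure of $\M'$, and the tables have
no narrow facts. By $(*)$ for kind (a), an element $(e,g)$ thus has the same narrow facts on itself
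as $e$. Each neighbour $e'$ of $e$ lies together with $e$ in exactly one block of kind (b) or (c).
By $(*)$, exactly one copy of this block contains $(e,g)$. This copy provides exactly one neighbour
of $(e,g)$ over $e'$, with the same binary facts as between $e$ and $e'$, and all neighbours of
$(e,g)$ arise in this way. This proves the claim. Since $\M'$ covers $\M$,
Observation~\ref{obs:cover} yields (S1).

By Step~2 and $(*)$, an element of $P_{R,i}^\J$ occurs at position $i$ of $R$-facts in exactly one
copy of a block, and any other element does so in none. This gives (S2). It also shows that
$R$-facts from different copies agree at no position. Inside a copy the FDs hold, by (C1) and by
the definition of tables, and so we obtain (S3). Finally, (S4) follows from Lemma~\ref{lem:girth}.
\end{proof}

In this construction, each element is served by a single block at each position, and a table offers
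only one kind of fact. This suffices for plain rules. It does not suffice for rule~\eqref{r1}, which
asks for three kinds of facts at the same position.

\subsection{Deciding query entailment in doubly exponential time}\label{sec:algo}

It remains to decide whether a certificate exists. We first \emph{guess} its named part: the labels
of the individuals, the narrow facts on the individuals, and a preorder $\preceq_f$ for every wide
$f\in\A$. The guess determines the named block and the tuples $\tau_f$. We call it \emph{valid} if
the $\tau_f$ are row types and if (C4) and the requirements on $\A$ and on the named block in (C1)
and (C2) are met. For the remainder of the certificate, we use Lemma~\ref{lem:full} and represent
each summand $\one_Y$ of a weight vector by an auxiliary object.

\begin{lemma}\label{lem:encode}
From $\T$, $\Phi$ and $Q$, one can compute in exponential time a \GC{} sentence $\Psi$, and from a
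valid guess one can compute in polynomial time a set $D$ of ground literals, such that $\Psi$ and
$D$ have a finite model iff the guess extends to a certificate.
\end{lemma}

\begin{proof}
A model of $\Psi$ is partitioned by unary names into \emph{elements} and, for each wide $R$,
\emph{$R$-tokens}. An element has one unary name per pattern to record its label. An $R$-token has
unary names that record a tuple $(R,\preceq,t_1,\dots,t_n)$ and a set $Y\subseteq[n]$: one for each
pair of positions, one for each combination of a position and a pattern, and one for each position.
The sentence $\Psi$ states the following.
\begin{enumerate}
\item The original narrow names hold only on elements, and $\T$ holds when relativized to the
elements.
\item All labels of elements are safe, and the substructures induced by single elements and by
pairs of neighbours (with respect to the original names) are closed.
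\item Each token records a row type and a down-set $Y$ of its preorder.
\item For all wide $R$ and all $i$, a fresh binary relation is a bijection between the $R$-tokens
with $i\in Y$ and the elements of $P_{R,i}$. It relates a token only to an element whose label is
the $i$th label of the token.
\item For each $j\in\{0,\dots,n\}$, every $R$-token is related by a fresh binary relation to a token
that has the same row type and the down-set $Y_j$.
\end{enumerate}
There are exponentially many patterns. Items 4 and 5 compare labels one pattern at a time along an
edge, and so they are \GC{} sentences of exponential size. The only other point that needs an
argument is closedness in items 2 and 3. A match of a pattern in an expansion uses at most $k$ facts
of the structure and at most $k$ attached copies. Closedness is thus a conjunction of implications,
each of which derives the membership of a pattern in a label from at most $k$ facts and at most $k$
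memberships. For structures on one, two or $n$ elements there are exponentially many candidate
implications, and for each of them the existence of the required match can be tested in exponential
time. In the case of pairs, the implications are guarded by the original binary names.

The set $D$ says that the individuals are elements, and fixes their labels and the narrow facts on
them by positive and negative literals. For every wide $f\in\A$, it also has a new constant that is
a token of row type $\tau_f$.

Given a finite model of $\Psi$ and $D$, let $\M$ be its restriction to the elements and the
original names, let $\Theta$ be the set of row types of tokens, and let $w_\tau$ be the sum of the
vectors $\one_Y$ over the tokens of type $\tau$. By item~5 this sum is full, and so it is strict by
Lemma~\ref{lem:full}. Item~4 yields (C3). The other conditions follow from items 1--3 and the
validity of the guess.

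Conversely, assume that the guess extends to a certificate. By Lemma~\ref{lem:full}, there is a $K$
such that every $Kw_\tau$ is a full sum. Passing to a multiple of $K$, we may assume that each of
these sums has at least $|\A|$ summands. Take $K$ disjoint copies of $\M$, with the individuals in
the first one, and one token for each summand of each $Kw_\tau$. Item~1 holds by
Observation~\ref{obs:cover}, and items 2 and 3 hold by the definition of certificates. The
bijections for item~4 exist by (C3), and the witnesses for item~5 exist since the sums are full.
There are enough tokens to interpret the new constants of $D$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Finite entailment of UCQs by plain knowledge bases is \TwoExp-complete, and it is coNP-complete in
data complexity.
\end{theorem}

\begin{proof}
By Section~\ref{sec:labels} and Lemmas~\ref{lem:complete}, \ref{lem:sound} and~\ref{lem:encode},
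the query is not finitely entailed iff, for some choice of components and some valid guess, $\Psi$
and $D$ have a finite model. A guess has exponential size. Its validity can be checked in
exponential time, because this amounts to matching patterns with polynomially many variables in
structures of exponential size. Thus there are at most doubly exponentially many pairs of $\Psi$ and
$D$, each of exponential size. By Theorem~\ref{thm:gc2}, each pair can be tested in doubly
exponential time.

If only $\A$ varies, then there are finitely many fixed sentences $\Psi$. A guess now has polynomial
size, and its validity can be checked in polynomial time. By the second part of
Theorem~\ref{thm:gc2}, non-entailment is in NP.

The lower bounds hold without rules and FDs. CQ entailment is \TwoExp-hard for
$\mathcal{ALCI}$~\cite{Lutz08}, and for this logic it coincides with finite entailment~\cite{BGO14}.
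For data complexity, let $\T$ say that a binary relation is properly $3$-coloured. A query over a
fresh unary name is then entailed iff the graph given by $\A$ is not $3$-colourable.
\end{proof}

As a by-product, the decidability of finite implication of FDs from FDs and unary inclusion
dependencies~\cite{CKV90} extends to our setting.

\begin{corollary}
Given a \GC{} sentence $\T$, plain rules $\Sigma$, FDs $\Phi$ and a further FD $\varphi$, one can
decide in \TwoExp{} whether $\varphi$ holds in all finite structures that satisfy $\T$, $\Sigma$
and $\Phi$.
\end{corollary}

\begin{proof}
Up to isomorphism, there are at most exponentially many ABoxes $\A$ that consist of two facts
violating $\varphi$. The implication holds iff each of the knowledge bases $(\A,\T,\Sigma,\Phi)$
finitely entails the empty UCQ.
\end{proof}

\section{Conclusion}

We have determined what happens over finite models when \GC{} is combined with single-head
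frontier-one rules and FDs of arbitrary arity. The non-conflicting condition, which guarantees
decidability over unrestricted models, does not do so in the finite. For rules whose wide heads
repeat no variable, finite query entailment has the same complexity as for $\mathcal{ALCI}$. Both
results rest on the observation that FDs induce global cardinality constraints. For plain rules,
the linear constraints of a certificate capture their entire effect outside the ABox. Once a rule
can ask for several kinds of facts at one position, such constraints can force the cycles needed to
encode a group.

Several questions remain. The relation $R$ in Section~\ref{sec:undec} has a fixed but large arity,
and we do not know the least arity for which undecidability holds. It would also be interesting to
classify the sets of FDs under which repeated variables are harmless. Finally, our upper bound does
not recover the lower complexity established in~\cite{AB20} for unary inclusion dependencies and FDs
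alone, and certificates may help to identify larger Horn fragments with tractable data complexity.

\end{document}
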